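\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\mt}{\langle\tau\rangle}
\begin{document}
\title{Universality beyond Cauchy for random walks with random reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Random reflections violate Cauchy's formula for the mean time between collisions with the boundary of a domain. For random walks the evidence has been numerical, and limited to the disk. We prove that, at small mean free path, a more general universal law holds in every smooth domain and in every dimension: the mean time is the ratio of volume to surface, multiplied by a constant that the reflection rule determines through Chandrasekhar's $H$-function. For fully random reflections the constant is $2\sqrt d$. In the disk we obtain a closed expression, with a proven error below $3\%$ at every mean free path. We also show that elastic reflections perturbed by a noise of size $\varepsilon$ lose Cauchy universality when the mean free path reaches the order $\varepsilon^{-2}$.
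\end{abstract}
\maketitle

Can a particle that forgets its direction at every step be sensitive to the way it bounces off a wall? If reflections are specular, or follow Lambert's cosine law, a particle of unit speed in a $d$-dimensional domain $\Omega$ returns to the boundary after an average time $\tau_C=\eta_dV_\Omega/\Sigma_\Omega$, where $V_\Omega$ is the volume, $\Sigma_\Omega$ is the surface, and $\eta_2=\pi$, $\eta_3=4$.

For straight paths this is Cauchy's mean chord formula. Its extension to scattering media is due to Bardsley and Dubi \cite{BD} and to Blanco and Fournier \cite{BF}. It has since been carried over to wide classes of trajectories \cite{Ben,MMZ,BDM} and to refracting boundaries \cite{Tom,Maj}, and it has been observed with light \cite{Savo} and with bacteria \cite{Fran}. These results rest on a homogeneous and isotropic equilibrium state.

A rough wall need not preserve such a state. Artuso and Zamora \cite{AZ} showed that a billiard in the unit disk with uniformly distributed outgoing angles \cite{Evans} has mean chord $\tau_R=4/\pi$ instead of $\tau_C=\pi/2$, and they related the violation to a nonuniform spatial density. For random walks with the same wall, their simulations gave a mean time that varies with the mean free path $\lambda$. For the weakly perturbed elastic reflections of \cite{Mark} they observed values near $\tau_R$ for the billiard, but near $\tau_C$ for walks with moderate $\lambda$, and they left the analysis open. Limit theorems for transport processes with reflecting walls are also available \cite{BLP,Cos,CK}. They establish convergence to a reflected diffusion, but to our knowledge they do not provide a replacement for Cauchy's formula.

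Here we derive such a replacement, for small $\lambda$, arbitrary shape and dimension, and a general reflection rule. We then return to the two models of \cite{AZ} in the disk, and treat them at all values of $\lambda$.

We begin with the setting. The domain $\Omega\subset\mathbb R^d$, $d\ge2$, is bounded and connected, with smooth boundary, and need not be convex. The particle performs a Pearson walk: its unit velocity $\vv$ is redrawn uniformly at rate $\sigma=1/\lambda$. If a bar denotes the uniform average over $\vv$, the generator is
\begin{equation}
LF=\vv\cdot\nabla F+\sigma(\overline F-F).
\end{equation}
At $\q\in\partial\Omega$, $\n$ is the \emph{outward} normal and $\mu=|\vv\cdot\n|=\cos\theta$. We write $\omega$ for the law of $\mu$ when $\vv$ is uniform, and $[g]=\int g\,d\omega$. A particle hitting $\q$ with velocity $\vv_{in}$ leaves with a velocity $\vv_{out}$ drawn from a law $\mathcal P_\q(\cdot|\vv_{in})$. We assume that this law ({\it a}) is weakly continuous in $(\q,\vv_{in})$, tangential incidence included, ({\it b}) gives zero probability to tangential $\vv_{out}$, and ({\it c}) is unchanged when an orthogonal map fixing $\n$ acts on both velocities. Lambert, fully random and perturbed elastic reflections all qualify. Detailed balance is not required.

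By ({\it a}), ({\it b}) and compactness,
\begin{equation}
\label{graze}
\lim_{\delta\to0}\ \sup_{\q,\vv_{in}}\mathcal P_\q(\mu_{out}\le\delta\,|\vv_{in})=0 .
\end{equation}
Hence, at fixed $\lambda$, a particle leaving the wall scatters in a fixed compact subset of $\Omega$ with probability bounded below. A fixed number of further flights then gives it a density bounded below on a fixed ball. The sequence of collisions $(\q,\vv_{in},\vv_{out})$ therefore satisfies Doeblin's condition, and has a unique stationary law $\nu_\lambda$ \cite{MT}. Excursions have bounded mean duration, since any flight longer than the diameter ends them. So the time average $\mt$ of the intervals between collisions equals their stationary mean. We denote by $m_\lambda$ the stationary law of the continuous time process.

We need one classical input, the solution of the same walk in a half-space (see \cite{Chandra} for $d=3$, \cite{dEW} for $d=2$ and \cite{dEM} for all $d$). A particle leaving a flat wall with cosine $\mu$ returns almost surely. Its azimuth on return is uniform, and its cosine $\mu'$ has law
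\begin{equation}
\label{albedo}
\mathcal A(\mu,d\mu')=\frac{H(\mu)H(\mu')\,\mu'}{2(\mu+\mu')}\,\omega(d\mu').
\end{equation}
Chandrasekhar's function $H$ is continuous and strictly increasing, with $H(0)=1$, and it satisfies
\begin{gather}
H(\mu)=1+\frac{\mu H(\mu)}2\int\frac{H(\mu')}{\mu+\mu'}\,\omega(d\mu'),\nonumber\\
[H]=2,\qquad[\mu H]=2/\sqrt d.\label{moments}
\end{gather}
In particular
\begin{equation}
\label{kick}
\int(\mu+\mu')\,\mathcal A(\mu,d\mu')=H(\mu)/\sqrt d .
\end{equation}
Now freeze $\q$, and alternate half-space excursions with reflections $\mathcal P_\q$. The density in Eq.~(\ref{albedo}) is at least $\mu'/4$, so by Doeblin's condition $\vv_{out}$ has a unique stationary law $\rho_\q$. If the wall ignores $\vv_{in}$, this is simply $\mathcal P_\q$. Put
\begin{equation}
h(\q)=\int H(\mu)\,d\rho_\q .
\end{equation}

Our main result is that, \emph{for every such domain and reflection rule,}
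\begin{equation}
\label{main}
\lim_{\lambda\to0}\mt=\sqrt d\;V_\Omega\left(\int_{\partial\Omega}\frac{d\Sigma}{h(\q)}\right)^{-1}.
\end{equation}
\emph{Moreover, the position of the particle converges in law to the uniform distribution in $\Omega$, and the collision point to the distribution proportional to $d\Sigma/h(\q)$.}

The proof is a balance of momentum, written with the corrected test functions of diffusion approximation theory \cite{BLP}. For $f(\x)$ smooth up to the boundary, let
\begin{equation}
\label{test}
F=\sigma f+\vv\cdot\nabla f+\lambda\big((\vv\cdot\nabla)^2f-\Delta f/d\big).
\end{equation}
Then $LF=\Delta f/d+O(\lambda)$, uniformly. The mean increment of $F$ over a stationary excursion is $\mt\int LF\,dm_\lambda$, and it must compensate the mean jump of $F$ at a collision. The large term $\sigma f$ does not jump, so
\begin{multline}
\label{balance}
\mt\left(\frac1d\int\Delta f\,dm_\lambda+O(\lambda)\right)\\
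=\int(\vv_{in}-\vv_{out})\cdot\nabla f(\q)\,d\nu_\lambda+O(\lambda).
\end{multline}
By compactness, any sequence $\lambda\to0$ has a subsequence along which $\nu_\lambda\to\nu_0$ and $m_\lambda\to m_0$ weakly, and $\mt\to t\in[0,\infty]$.

To identify $\nu_0$, take initial conditions on the wall converging to some $(\q,\vv)$ with $\mu>0$, and magnify lengths by $1/\lambda$ around the starting point. On bounded sets the magnified boundary converges, in the $C^1$ sense, to a plane. Use the same magnified flight lengths and the same scattered directions for all $\lambda$. Almost surely the half-space walk crosses the plane transversally after finitely many flights, and none of its scattering points lies on the plane. For small $\lambda$ the walk in $\Omega$ thus meets the wall during the same flight, at a point whose unmagnified position tends to $\q$. The initial conditions were arbitrary, so the law of the end of an excursion converges to its half-space counterpart uniformly on each compact set $\{\mu\ge\delta\}$. By Eq.~(\ref{graze}) the remaining directions have uniformly small weight.

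We may therefore pass to the limit in the stationarity of $\nu_\lambda$. Under $\nu_0$, the law of $(\q,\vv_{in})$ is obtained from that of $(\q,\vv_{out})$ by applying $\mathcal A$ at fixed $\q$. By ({\it a}), $\vv_{out}$ is still drawn from $\mathcal P_\q(\cdot|\vv_{in})$. Conditionally on $\q$, the law of $\vv_{out}$ is then stationary for the frozen chain, and equals $\rho_\q$. By ({\it c}), the tangential components of both velocities have zero conditional mean, while Eq.~(\ref{kick}) gives $h(\q)/\sqrt d$ for the mean normal component of $\vv_{in}-\vv_{out}$. The right-hand side of Eq.~(\ref{balance}) thus tends to $d^{-1/2}\int h\,\partial_nf\,d\nu_0$.

We now choose $f$ by solving Neumann problems, which have smooth solutions whenever the data are smooth and $\int_\Omega\Delta f=\int_{\partial\Omega}\partial_nf$. The choice $\Delta f=1$, $\partial_nf=V_\Omega/\Sigma_\Omega$ shows that $0<t<\infty$. Consequently, for all $f$,
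\begin{equation}
\label{limit}
t\int\Delta f\,dm_0=\sqrt d\int h\,\partial_nf\,d\nu_0 .
\end{equation}
Taking $\partial_nf=0$, we see that $m_0$ annihilates every smooth function of $\x$ with zero integral, so its spatial marginal is uniform. The left-hand side of Eq.~(\ref{limit}) is then $(t/V_\Omega)\int\partial_nf\,d\Sigma$. Since $\partial_nf$ is arbitrary,
\begin{equation}
\nu_0(d\q)=\frac{t\,d\Sigma}{\sqrt d\,V_\Omega\,h(\q)} .
\end{equation}
Normalization fixes $t$, independently of the subsequence, and this completes the proof.

As a check, Lambert reflections have $h=[\mu H]/[\mu]$, and Eq.~(\ref{main}) returns $\tau_C$, because $\eta_d=2/[\mu]$. For fully random reflections, with $\vv_{out}$ uniform on the hemisphere, $h=[H]=2$ and
\begin{equation}
\label{random}
\lim_{\lambda\to0}\mt=2\sqrt d\;\frac{V_\Omega}{\Sigma_\Omega}.
\end{equation}
Cauchy's constants $\pi$ and $4$ become $2\sqrt2$ and $2\sqrt3$, whatever the shape. The violation thus survives although the spatial distribution becomes uniform.

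Any homogeneous wall likewise gives a constant, $\sqrt d\,h$, that does not depend on the shape. Its possible values correspond exactly to $1<h\le H(1)$, as one sees from walls that emit at a single cosine. In the plane $H(1)=\sqrt2\,e^{2\mathcal C/\pi}$, with $\mathcal C$ Catalan's constant \cite{dEW}, and we obtain the sharp range
\begin{equation}
0.450\simeq\frac{\sqrt2}{\pi}<\lim_{\lambda\to0}\frac{\mt}{\tau_C}\le\frac{2e^{2\mathcal C/\pi}}{\pi}\simeq1.141 .
\end{equation}

We next let $\lambda$ be arbitrary, and consider fully random reflections in the unit disk, the model of Fig.~3 of \cite{AZ}. Define
\begin{equation}
\label{star}
\tau_*(\lambda)=\sqrt{4\lambda^2+16\lambda/\pi+2}-2\lambda .
\end{equation}
We show that, \emph{for every $0<\lambda<\infty$,}
\begin{gather}
0\le\tau_*(\lambda)-\mt\le\frac{\min(0.059,\,0.064\lambda)}{\lambda+2/\pi}<0.038,\label{sandwich}\\
4/\pi<\mt<\sqrt2 .\label{sharp}
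\end{gather}
The error in Eq.~(\ref{sandwich}) vanishes both as $\lambda\to\infty$ and as $\lambda\to0$, so the two constants in Eq.~(\ref{sharp}) are optimal. In particular, no mean free path restores the value $\pi/2$.

Let $T(\x,\vv)$ be the mean time to reach the wall, $u=\overline T$, and $\xi(\x,\vv)$ the mean cosine on arrival. Thus $LT=-1$ and $L\xi=0$, with $T=0$ and $\xi=\mu$ for velocities arriving at the wall. For velocities leaving the wall, $\xi$ is a function $\eta(\mu)$. Since $L(\sigma|\x|^2/2+\x\cdot\vv)=1$, we have the virial identity
\begin{equation}
\label{virial}
T=\sigma(1-|\x|^2)/2-\x\cdot\vv+\xi .
\end{equation}
An excursion starting with cosine $\mu$ therefore lasts on average $\mu+\eta(\mu)$. Also, $u=\mt/2$ on the boundary, since half of the directions there have $T=0$.

The idea is to compute in two ways how $G=\int_\Omega u\,d\x$ changes with the radius $R$, as in the Hadamard and Rellich--Pohozaev identities of potential theory. Conditioning on the first flight shows that $w_R=u+\lambda$ solves
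\begin{equation}
w_R(\x)=\lambda+\int_{|\x'|<R}\frac{\sigma e^{-\sigma|\x-\x'|}}{2\pi|\x-\x'|}\,w_R(\x')\,d\x' .
\end{equation}
The integral operator, which we call $K$, is symmetric. Its norm on the disk, in $L^\infty$ and in $L^2$, is at most $1-e^{-2\sigma R}$. The equation extends $w_R$ to the whole plane, continuously in $(R,\x)$. For $R'>R$, integrate it against $w_{R'}$ over the larger disk, integrate the equation for $w_{R'}$ against $w_R$ over the smaller disk, and subtract. The double integrals cancel, leaving
\[
\lambda\int_{|\x|<R'}\!w_{R'}-\lambda\int_{|\x|<R}\!w_R=\int_{R<|\x|<R'}\!w_Rw_{R'} .
\]
Letting $R'\to R=1$ gives $\partial_RG=2\pi(\sigma u^2+2u)$, with $u$ evaluated on the boundary. On the other hand, $G(R,\sigma)=R^3G(1,\sigma R)$ by scaling. Hence
\begin{equation}
\label{had}
2\pi\big(\mt+\sigma\mt^2/4\big)=3G+\sigma\partial_\sigma G .
\end{equation}

To evaluate the right-hand side, split $T-u=T_e+T_o$ into parts even and odd in $\vv$, and put $\|F\|^2=\int_\Omega\overline{F^2}\,d\x$. The function $T^*(\x,\vv)=T(\x,-\vv)$ solves the adjoint equation $L^*T^*=-1$, and vanishes for velocities leaving the wall. We multiply $LT=-1$ by $T$, its derivative $L\partial_\sigma T=T-u$ by $T^*$, and $L\xi=0$ first by $T^*$ and then by $\xi$. Integration by parts along chords gives, in this order,
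\begin{align}
G&=\sigma\|T_e\|^2+\sigma\|T_o\|^2+\tfrac\pi2[\mu(\mu+\eta)^2],\nonumber\\
\partial_\sigma G&=\|T_o\|^2-\|T_e\|^2,\nonumber\\
\textstyle\int_\Omega\overline\xi\,d\x&=\pi[\mu^2(\mu+\eta)],\nonumber\\
\sigma\|\xi-\overline\xi\|^2&=\tfrac\pi2[\mu(\mu^2-\eta^2)].\label{green}
\end{align}
By the first two lines, the right-hand side of Eq.~(\ref{had}) equals $4G-\frac\pi2[\mu(\mu+\eta)^2]-2\sigma\|T_e\|^2$. By the third line and Eq.~(\ref{virial}), $G=\pi\sigma/4+\pi[\mu^2(\mu+\eta)]$. Introduce
\[
X=[\mu(\mu^2-\eta^2)],\quad Y=[\mu^2(\mu-\eta)],\quad D=\frac\sigma\pi\|T_e\|^2 ,
\]
and recall that $[\mu^k]=2/\pi,\ 1/2,\ 4/(3\pi),\ 3/8$ for $k=1,\dots,4$. We arrive at the exact relation
\begin{equation}
\label{exact}
\mt+\frac\sigma4\big(\mt^2-2\big)=\frac4\pi-\Gamma,
\end{equation}
where $\Gamma=3Y/2-X/4+D$.

It remains to show that $\Gamma$ is small. By Eq.~(\ref{virial}), $T_e$ is the even part of $\xi-\overline\xi$, so the last line of Eq.~(\ref{green}) gives $0\le D\le X/2$. Moreover $2Y-X=[\mu(\mu-\eta)^2]\ge0$. Therefore
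\begin{equation}
\label{GY}
0\le Y\le\Gamma\le2Y .
\end{equation}
Fix a constant $c$, and put $g(\mu)=\mu-c$ and $z=\overline\xi-c$. Conditioning on the first flight gives $z=y+Kz$. Here $y(\x)$ is the average over $\vv$ of $e^{-\sigma\ell}g(\mu)$, where $\ell$ is the distance to the wall along $\vv$ and $\mu$ is the cosine at either end of the chord through $(\x,\vv)$. In the same way
\[
\eta(\mu)-c=e^{-2\sigma\mu}g(\mu)+\int_0^{2\mu}\sigma e^{-\sigma s}z(\q+s\vv)\,ds .
\]
Multiply by $\mu g$ and average over $\omega$. Since $\mu\,d\q\,d\theta\,ds$ is the phase space volume element, the last term contributes $(\sigma/\pi)\int y\,(1-K)^{-1}y\,d\x$, which is nonnegative. Integrating $L\xi=0$ gives $[\mu(\mu-\eta)]=0$, and so
\[
Y=[\mu g\,(g-\eta+c)]\le[\mu(\mu-c)^2(1-e^{-2\sigma\mu})].
\]
We bound the last factor by $1$ or by $2\sigma\mu$, and optimize over $c$ in each case. With Eq.~(\ref{GY}) this yields
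\begin{align}
\Gamma&\le2\Big(\frac4{3\pi}-\frac\pi8\Big)<0.064,\nonumber\\
\Gamma&\le4\sigma\Big(\frac38-\frac{32}{9\pi^2}\Big)<0.059\,\sigma .\label{Gamma}
\end{align}
The left-hand side of Eq.~(\ref{exact}) increases with $\mt$. At $\sqrt2$ it exceeds $4/\pi$. At $4/\pi$ it equals $4/\pi-\sigma(1/2-4/\pi^2)$, which is less than $4/\pi-\Gamma$ because $1/2-4/\pi^2>0.094$. This proves Eq.~(\ref{sharp}). Finally, $\tau_*$ solves Eq.~(\ref{exact}) with $\Gamma=0$, so that
\[
\tau_*-\mt=\frac{\Gamma}{1+\sigma(\tau_*+\mt)/4},
\]
and Eq.~(\ref{sandwich}) follows from Eqs.~(\ref{sharp}) and (\ref{Gamma}).

Our last example is the perturbed elastic wall of \cite{Mark}, again in the unit disk (Figs.~4 and 5 of \cite{AZ}). Let $\phi\in[0,\pi]$ be the angle with the oriented tangent, so that $\mu=\sin\phi$, and let $\hat\phi$ be the point of $[\varepsilon,\pi-\varepsilon]$ closest to $\phi$. When the specular angle is $\phi$, the outgoing angle is uniform in $[\hat\phi-\varepsilon,\hat\phi+\varepsilon]$. We prove that \emph{there is an absolute constant $C$ such that, for all $0<\varepsilon\le\pi/2$ and all $\lambda$,}
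\begin{align}
|\mt-\tau_C|&\le C\big(\varepsilon^2+(\varepsilon^2\lambda)^{2/3}\big),\label{toC}\\
|\mt-\tau_R|&\le C\big(\varepsilon+(\varepsilon^2\lambda)^{-1}\big).\label{toR}
\end{align}
For weak noise the crossover from $\tau_C$ to $\tau_R$ thus takes place at $\lambda$ of order $\varepsilon^{-2}$, far beyond the size of the domain. In particular the limits $\varepsilon\to0$ and $\lambda\to\infty$ do not commute. This accounts for both observations of \cite{AZ}, where for instance $\varepsilon=\pi/200$ and $\varepsilon^{-2}\simeq4\times10^3$.

Let $P$ be the kernel just described, from the specular to the outgoing angle, and let $A$ be the kernel from an outgoing angle to the next specular angle. Kernels act on functions to their right and on measures to their left. If $\rho$ is the stationary law of $AP$, Eq.~(\ref{virial}) gives
\begin{equation}
\label{mean}
\mt=\int(\sin\phi+\eta)\,d\rho\le2 .
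\end{equation}
A flight without scattering preserves $\phi$. Therefore $A=(1-W)\,\mathrm{Id}+A_s$, where $W=1-e^{-2\sigma\sin\phi}$ and $A_s$ is a positive kernel of total mass $W$. Lambert's law $d\rho_K=\frac12\sin\phi\,d\phi$ is the flux of the uniform isotropic state, so $\rho_KA=\rho_K$, and replacing $\rho$ by $\rho_K$ in Eq.~(\ref{mean}) gives $\tau_C$. In what follows all constants are absolute, and $C$ may change from line to line.

For Eq.~(\ref{toC}), set $\delta=\max(\varepsilon,(\varepsilon^2\lambda)^{1/3})$. We may assume $\delta\le1/2$, since otherwise the bound is trivial. It suffices to show that $\|\rho-\rho_K\|_1\le C\delta^2$ in total variation. The defect $\zeta=\rho_KAP-\rho_K=\rho_KP-\rho_K$ satisfies
\begin{equation}
\label{defect}
\|\zeta\|_1\le C\varepsilon^2 .
\end{equation}
Indeed, $P$ multiplies the density of $\rho_K$ by $\sin\varepsilon/\varepsilon$ on $[2\varepsilon,\pi-2\varepsilon]$, and both measures give mass $O(\varepsilon^2)$ to the rest. We control how this defect accumulates by Nummelin's splitting method \cite{Num,MT}.

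With probability at least a constant times $\min(1,\sigma\sin\phi)$, the particle scatters within a distance $\min(\lambda,1/2)$ of its starting point. The scattering point then has radius $r\ge1/2$. Among the new directions with $\x\cdot\vv>0$, the signed impact parameter $b$ has density $1/(2\pi\sqrt{r^2-b^2})\ge1/(2\pi)$. If $|b|\le1/4$, the radial speed exceeds $1/2$ and the wall is at most $2\lambda$ away. It is then reached without further scattering with probability at least $e^{-2}$, and with specular angle $\arccos b$. Thus, for some constant $c_0>0$,
\begin{equation}
A_s(\phi,\cdot)\ge a(\phi)\,\vartheta,\qquad a=c_0\min(1,\sigma\sin\phi),
\end{equation}
where $\vartheta$ is the law of $\arccos b$ for $b$ uniform in $[-1/4,1/4]$. The kernel $Q(\phi,\cdot)=AP(\phi,\cdot)-a(\phi)\,\vartheta P$ is then positive, with total mass $1-a$. We claim that $N=\sum_{k\ge0}Q^k$ obeys
\begin{equation}
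\label{life}
\sup N1\le C\delta^2/\varepsilon^2 .
\end{equation}

To see this, fix a smooth function $\chi$ with values in $[0,1]$, equal to $1-s^2/8$ for $0\le s\le2$ and to zero for $s\ge3$. Put $B=24\delta^2/\varepsilon^2$ and
\[
Z(\phi)=B\chi(\phi/\delta)+B\chi\big((\pi-\phi)/\delta\big).
\]
For $\phi\le\delta$ the outgoing angle is at most $2\delta$, and its mean square is at least $\phi^2+\varepsilon^2/3$, so $Z-PZ\ge1$. The same holds for $\phi\ge\pi-\delta$. In between, Taylor's formula gives $|Z-PZ|\le4\sup|\chi''|$, while $a\ge\frac12c_0\min(1,\sigma\delta)$. Everywhere $QZ\le PZ+WB$ and $W\le2a/c_0$. Hence, for a constant $M$,
\[
(1-Q)(M+Z)\ge(M-2B/c_0)\,a+Z-PZ .
\]
The right-hand side is at least $1$ if $M=C(B+1+\lambda/\delta)$ with $C$ large enough. Applying $Q^k$ and summing over $k$ gives $N1\le M+Z$. This is Eq.~(\ref{life}), because $\varepsilon\le\delta$ and $\varepsilon^2\lambda\le\delta^3$.

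Now write $\rho(a)=\int a\,d\rho$, and similarly for other integrals. We have $\rho(1-Q)=\rho(a)\,\vartheta P$ and $\rho_K(1-Q)=\rho_K(a)\,\vartheta P-\zeta$. Applying $N$ shows that $\rho_K=\alpha\rho-\zeta N$ for some number $\alpha$. Comparing total masses gives $|\alpha-1|\le\|\zeta N\|_1$. By Eqs.~(\ref{defect}) and (\ref{life}), $\|\rho-\rho_K\|_1\le2\|\zeta N\|_1\le C\delta^2$, which proves Eq.~(\ref{toC}).

For Eq.~(\ref{toR}) we may assume $\varepsilon\le1/2$. Since $W\le2\sigma$, stationarity implies
\begin{equation}
\label{stat}
|\rho(Pf-f)|\le4\sigma\sup|f|
\end{equation}
for every bounded $f$. The function $f=(\phi-\pi/2)^2$ satisfies $Pf-f\le\varepsilon^2/3-(\pi-2\varepsilon)|\hat\phi-\phi|$, and hence $\rho(|\hat\phi-\phi|)\le C(\varepsilon^2+\sigma)$. Next take $f=2\phi-2\phi^2/\pi-2\sin\phi$, for which $f'(0)=f'(\pi)=0$ and $f''=2\sin\phi-4/\pi$. Taylor's formula gives
\[
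Pf-f=\frac{\varepsilon^2}6f''+O\big(\varepsilon^3+\varepsilon|\hat\phi-\phi|\big),
\]
so that Eq.~(\ref{stat}) yields $|\rho(2\sin\phi)-4/\pi|\le C(\varepsilon+\sigma/\varepsilon^2)$. As $|\eta-\sin\phi|\le W\le2\sigma$, Eq.~(\ref{toR}) follows from Eq.~(\ref{mean}). The argument also applies at $\sigma=0$, and proves that the mean chord of the perturbed billiard tends to $4/\pi$ as $\varepsilon\to0$, as the simulations of \cite{AZ} suggested.

In conclusion, at small mean free path a homogeneous random wall changes the constant in Cauchy's formula, but preserves its independence of shape. The reflection rule enters through a single number, and different portions of the wall combine by a harmonic mean, Eq.~(\ref{main}). A measurement of the collision rate thus gives access to a property of the wall even when the density looks uniform. In the disk, our bounds cover every mean free path for both kinds of wall considered in \cite{AZ}. We have not determined the rate of convergence in Eq.~(\ref{main}) for general shapes, nor the profile of the crossover at fixed $\varepsilon^2\lambda$.

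\end{document}
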